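\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lab}[1]{\textup{\texttt{#1}}}
\newcommand{\Xns}{X_{\mathrm{ns}}^+}
\newcommand{\smallmat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Serre's constant of elliptic curves with a non-split Cartan prime}
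\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication whose mod $p$ Galois image lies in the normalizer of a non-split Cartan subgroup, for a prime $p\equiv1\pmod 3$. We prove that every other prime $\ell$ with non-surjective $\ell$-adic representation is of the same kind: $E$ gives a rational point on $\Xns(A(E))$, where $A(E)$ is Serre's constant. No lower bound on $p$ is needed. As a consequence, Serre's uniformity question has the expected answer $37$, at the primes $p\equiv 1\pmod 3$, for all curves with exceptional image modulo $5$ and for all curves whose discriminant field belongs to an explicit set of quadratic fields of positive density. We also show that several curves of genus $3$, $7$ and $20$ left open by Daniels and Gonz\'alez-Jim\'enez have no non-CM points.
\end{abstract}

\maketitle

\section{Introduction}

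Let $E$ be an elliptic curve over $\Q$, with $j$-invariant $j_E$ and discriminant $\Delta_E$. For each $n\ge1$, a choice of basis of $E[n]$ turns the Galois action on the $n$-torsion into a representation
\[
\rho_{E,n}\colon \Gal(\Qbar/\Q)\longrightarrow \GL_2(\Z/n\Z),
\]
whose image we call $G_E(n)$. The powers of a prime $\ell$ give the $\ell$-adic representation $\rho_{E,\ell^\infty}$. Assume that $E$ has no complex multiplication (CM). The prime $\ell$ is {\it exceptional} if $\rho_{E,\ell}$ is not surjective, and {\it adically exceptional} if $\rho_{E,\ell^\infty}$ is not surjective. Serre \cite{Serre72} proved that there are finitely many such primes, and in \cite{Serre81} he asked for a sharp uniform bound.

\medskip
\noindent{\bf Serre's Uniformity Question.} {\em Is every exceptional prime of a non-CM elliptic curve over $\Q$ at most $37$?}
\medskip

This is open. As reported in \cite[\S1.4]{Turcas}, Alp\"oge has recently announced the bound $2^{2^{161}}$. We do not use that announcement, and our results apply to small primes as well as large ones.

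What is known about one prime at a time is collected in the next theorem (see \cite{Serre68,Serre81,Mazur,BPR,BDMTV1,BDMTV2,Dok,Zywina} and \cite[\S\S1, 4]{DGJ}).

\begin{theorem}\label{known}
Let $\ell$ be an adically exceptional prime of a non-CM elliptic curve $E/\Q$. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $\ell=2$, and $E$ has a rational point of order $2$, or $\Delta_E$ is $\pm1$ or $\pm2$ times a square, or $G_E(4)\subseteq\lab{4X7}$.
\item $\ell=3$, and $\rho_{E,3}$ is surjective but $\rho_{E,9}$ is not.
\item $\ell\in\{3,5,7,13\}$ and $E$ has a rational $\ell$-isogeny.
\item $G_E(\ell)$ is contained in \lab{5S4} or \lab{7Ns}.
\item $\ell\in\{11,13,17,37\}$ and $j_E$ is one of nine explicit numbers. For these curves $\ell$ is the only odd exceptional prime, and $G_E(\ell)$ is not contained in the normalizer of a non-split Cartan subgroup.
\item $\ell$ is odd and $G_E(\ell)$ is contained in the normalizer of a non-split Cartan subgroup.
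\end{enumerate}
\end{theorem}

In case (vi) we say that $\ell$ is a {\it non-split prime} of $E$. Every exceptional prime larger than $37$ is non-split. Building on Darmon and Merel \cite{DM}, Lemos \cite{Lemos1,Lemos2} answered Serre's question for the curves that have a rational cyclic isogeny, and for those with an image in the normalizer of a split Cartan subgroup. Daniels and Gonz\'alez-Jim\'enez \cite{DGJ} asked more generally which cases of Theorem \ref{known} can occur together, and they recorded the answer in one integer.

\begin{definition}[\cite{DGJ}]
{\em Serre's constant} of a non-CM elliptic curve $E/\Q$ is $A(E)=\prod \ell^{k_\ell}$. Here $\ell$ runs over the adically exceptional primes, and $k_\ell$ is the least $k$ for which $\rho_{E,\ell^k}$ is not surjective.
\end{definition}

They conjectured the full list of values of $A(E)$ in \cite[Conjecture 12]{DGJ}. Under uniformity they reduced it to the rational points on the curves in \cite[Table 14]{DGJ}.

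Write $\Xns(N)$ for the fiber product over the $j$-line of the curves $\Xns(\ell^k)$ with $\ell^k\,\|\,N$. The group \lab{4X7} is the normalizer of a non-split Cartan subgroup modulo $4$, so its curve is $\Xns(4)$ (see \cite{RZB}). Our main theorem is the following.

\begin{theorem}\label{main}
Let $E/\Q$ be a non-CM elliptic curve with a non-split prime $p\equiv1\pmod3$. Then every odd adically exceptional prime of $E$ is non-split. If $2$ is adically exceptional, then $\rho_{E,2}$ is surjective and $G_E(4)\subseteq\lab{4X7}$. In particular $A(E)$ equals $m$ or $4m$ with $m$ odd and squarefree, and $E$ gives a rational point on $\Xns(A(E))$.
\end{theorem}

The proof also gives the sharp bound in Serre's question, at half of all primes, for families that Lemos's theorems do not cover.

\begin{theorem}\label{uniform}
Let $E/\Q$ be a non-CM elliptic curve that satisfies one of the following conditions.
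\begin{enumerate}[\rm(i)]
\item $G_E(5)$ is contained in the exceptional group \lab{5S4}.
\item The field $k=\Q(\sqrt{\Delta_E})$ has class number prime to $3$, and the primes of $k$ above $2$ have residue field $\F_2$.
\end{enumerate}
Then $\rho_{E,p}$ is surjective for every prime $p>37$ with $p\equiv1\pmod3$.
\end{theorem}

Condition (ii) holds for a positive proportion of quadratic fields \cite{NH}, and the bound does not depend on $k$.

\begin{remark}
These results fall short of both Serre's question and \cite[Conjecture 12]{DGJ}. We prove nothing for curves whose non-split primes are all $\equiv2\pmod 3$ (see Remark \ref{limit}), and we do not determine the rational points of the curves $\Xns(N)$ themselves.
\end{remark}

The starting point is an anomaly found in \cite[\S5]{DGJ}. Every curve of type \lab{[3Nn,5S4]} has the smaller type \lab{[3Nn,5Ns]}, and every curve of type \lab{[8X5,3Nn]} has a rational point of order $2$. There this was explained by $3$-isogenies between modular curves of genus one. We show by class field theory that the same happens with \lab{3Nn} replaced by \lab{pNn}, for every $p\equiv 1\pmod 3$. The smaller types are then within reach of \cite{DM,Lemos1,Lemos2}. The local fact behind this is that such a prime rules out inertia of order $3$. Arguments of this kind, showing that $j_E$ is essentially a cube, are classical (compare \cite[Appendix]{SerreMW} and \cite{Kenku,Zywina}).

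Section \ref{results} restates the results in terms of types. Section \ref{local} contains the local analysis and Section \ref{covers} the class field theory. The proofs are completed in Section \ref{proofs}. Apart from the cited results, no machine computation is used.

\medskip
\noindent{\it Notation.} We use the labels of \cite{DGJ} for subgroups, and inclusions of subgroups are up to conjugacy. Thus \lab{pB} is a Borel subgroup of $\GL_2(\F_p)$, and \lab{pNs} and \lab{pNn} are the normalizers of a split and of a non-split Cartan subgroup. We write $I_q$ for an inertia group at $q$, $T_\ell$ for the Tate module of $E$, and $\chi_\ell$ for the mod $\ell$ cyclotomic character.

\section{Results for combinations of Galois representations with a non-split prime}\label{results}

Let $G$ and $H$ be subgroups of coprime levels $m$ and $n$. As in \cite{DGJ}, the curve $E$ has {\it type} $[G,H]$ if $G_E(m)\subseteq G$ and $G_E(n)\subseteq H$. The groups \lab{2Cn}, \lab{4X3}, \lab{8X4} and \lab{8X5} correspond to $\Delta_E$ being $1$, $-1$, $-2$ and $2$ times a square, respectively.

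\begin{theorem}\label{types}
Let $p\equiv1\pmod 3$ be a prime.
\begin{enumerate}[\rm(A)]
\item No non-CM elliptic curve over $\Q$ has type $[G,\lab{pNn}]$, where $G$ has level prime to $p$ and is one of
\[
\lab{2B},\ \lab{2Cn},\ \lab{4X3},\ \lab{8X4},\ \lab{8X5},\ \lab{3B},\ \lab{5B},\ \lab{5S4},\ \lab{7B},\ \lab{7Ns},\ \lab{13B}.
\]
\item If $p$ is a non-split prime of a non-CM elliptic curve $E/\Q$ and $\rho_{E,3}$ is surjective, then $\rho_{E,9}$ is surjective.
\end{enumerate}
\end{theorem}

For the groups \lab{2B}, \lab{3B}, \lab{5B}, \lab{7B}, \lab{7Ns} and \lab{13B}, part (A) is essentially contained in the work quoted in Theorem \ref{input} below, with the exception of \lab{[7Nn,13B]}. Taking $p=7$ gives the following.

\begin{corollary}\label{curves}
The modular curves of the following types, all from \cite[Table 14]{DGJ}, have no rational points other than cusps and CM points:
\begin{itemize}
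\item \lab{[2Cn,7Nn]}, \lab{[4X3,7Nn]}, \lab{[8X4,7Nn]} and \lab{[8X5,7Nn]}, of genus $3$;
\item \lab{[5S4,7Nn]}, of genus $7$;
\item \lab{[7Nn,13B]}, of genus $20$.
\end{itemize}
\end{corollary}

Mayle and Rouse \cite{MR} have determined the rational points on almost all modular curves of level at most $70$ that map to an elliptic curve of rank zero. We claim no novelty for the curves in Corollary \ref{curves} that admit such a map.

\begin{corollary}\label{seven}
Let $E/\Q$ be a non-CM elliptic curve with $G_E(7)\subseteq\lab{7Nn}$. Then $A(E)\in\{7,21\}$, unless $E$ gives a rational point on $\Xns(28)$, $\Xns(35)$, $\Xns(77)$, or $\Xns(q)$ for a prime $q\ge17$.
\end{corollary}

\section{Ramification in the presence of a non-split prime}\label{local}

{\it From now on $E/\Q$ is a non-CM elliptic curve, $p\equiv1\pmod3$ is a prime, and $G_E(p)\subseteq\lab{pNn}$.} This hypothesis is preserved by quadratic twists and by isogenies of degree prime to $p$. We use the following known results.

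\begin{theorem}\label{input}\hfill
\begin{enumerate}[\rm(a)]
\item $p\neq13$.
\item $E$ has potentially good reduction at every prime $q\not\equiv\pm1\pmod p$.
\item Suppose that $E$ has a rational $r$-isogeny, where either $r\in\{2,3\}$, or $r\in\{5,7,13\}$ and $p>13$. Then $j_E\in\Z$.
\item If $q\in\{5,7\}$ and $q\ne p$, then $G_E(q)\not\subseteq\lab{qNs}$.
\item If $p=7$, then $E$ has no rational $5$-isogeny.
\end{enumerate}
\end{theorem}

Part (a) is in \cite{BDMTV1}, and (b) is \cite[Proposition 2.2]{Lemos1}. Part (c) is \cite[Theorem 8.1]{DM} combined with (b) when $r\le 3$, and \cite[Proposition 2.1]{Lemos1} otherwise. Part (d) is the theorem of \cite{Lemos2}, in the form for all non-split primes $p>3$ given in \cite[Theorem 6.2]{DR}. Part (e) follows from \cite{DNS}, where it is shown that every point of the curve of type \lab{[5B,7Nn]} over a cubic field is a cusp.

We also need some standard local facts (see \cite{ST} and \cite[\S\S1.11, 1.12, 5.6]{Serre72}).
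\begin{enumerate}[(L1)]
\item Suppose that $E$ has potentially multiplicative reduction at $q\ne\ell$. Then $I_q$ acts on $T_\ell$ by matrices $\pm\smallmat1t01$. If $\ell\nmid\val_q(j_E)$, some element of $I_q$ has $t\in\Z_\ell^\times$.
\item Suppose that $E$ has potentially good reduction at $q$. For $\ell\ne q$, the image of $I_q$ in $\SL(T_\ell)$ is a finite group $\Phi_q$ that does not depend on $\ell$, and it acts faithfully on $E[\ell]$ if $\ell\ge3$. The curve acquires good reduction over an extension of $\Q_q^{\rm ur}$ of degree $\#\Phi_q$, and $\Phi_q$ embeds in the automorphism group of the reduction. For $q\ge5$,
\[
\#\Phi_q=12/\gcd(12,\val_q(\Delta_E))\in\{1,2,3,4,6\}.
\]
\item In the situation of (L2), each lift of Frobenius at $q$ has characteristic polynomial $x^2-ax+q$ on $T_\ell$, with $a\in\Z$ independent of $\ell\ne q$. The integer $a$ is the trace of Frobenius of an elliptic curve over $\F_q$ with invariant $j_E\bmod q$. In particular $|a|\le2\sqrt q$.
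\item If $E$ has good ordinary or multiplicative reduction over a finite extension $L$ of $\Q_\ell^{\rm ur}$, then $\Gal(\overline L/L)$ acts on $E[\ell]$ by triangular matrices with diagonal characters $\chi_\ell$ and $1$. If $E$ has good supersingular reduction over $\Q_\ell$, then $I_\ell$ acts irreducibly on $E[\ell]$, through a cyclic group of order $\ell^2-1$.
\end{enumerate}

Let $C\subset\lab{pNn}$ be the Cartan subgroup. The elements of \lab{pNn} outside $C$ have trace $0$, and an element of $C$ with an eigenvalue in $\F_p$ is scalar. Hence
\begin{equation}\label{ratio}
\text{if $g\in\lab{pNn}$ has eigenvalues $\alpha,\beta\in\F_p$, then $\alpha=\pm\beta$.}
\end{equation}

\begin{lemma}\label{no3}
Let $q$ be a prime of potentially good reduction, with $(q,p)\ne(7,7)$. Then $\#\Phi_q$ is prime to $3$, and $3$ divides both $\val_q(\Delta_E)$ and $\val_q(j_E)$.
\end{lemma}

\begin{proof}
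If $q\ne p$, then $\Phi_q$ embeds in $\lab{pNn}\cap\SL_2(\F_p)$. This group has order $2(p+1)$, which is prime to $3$.

Suppose that $q=p$ and that $3$ divides $\#\Phi_p$. After a quadratic twist we have $\#\Phi_p=3$, so $E$ has good reduction over the cubic extension $L$ of $\Q_p^{\rm ur}$. The reduction has an automorphism of order $3$. It therefore has invariant $0$, and it is ordinary because $p\equiv1\pmod3$. By (L4) and \eqref{ratio}, $\chi_p$ takes only the values $\pm1$ on $\Gal(\overline L/L)$. Its image on that group has order $(p-1)/3$, so $p=7$.

Finally, (L2) shows that $12$ divides $\#\Phi_q\cdot\val_q(\Delta_E)$. The last claim follows from this and $j_E=c_4^3/\Delta_E$.
\end{proof}

Let $K$ be the field fixed by $\rho_{E,p}^{-1}(C)$. It is unchanged by quadratic twists.

\begin{lemma}\label{fieldK}\hfill
\begin{enumerate}[\rm(a)]
\item $K$ is an imaginary quadratic field.
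\item If $K$ is ramified at $q\ne p$, then $E$ has potentially good reduction at $q$ and $\Phi_q$ has an element of order $4$.
\item If $\#\Phi_p\le2$, then $K$ is unramified at $p$.
\item Let $q\le11$, $q\neq p$, be a prime of potentially good reduction that is inert in $K$. Then every lift of Frobenius at $q$ has trace $a=0$. In particular $j_E$ is supersingular modulo $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Complex conjugation has eigenvalues $1$ and $-1$, so it does not lie in $C$.

(b) An element of $I_q$ with image outside $C$ has trace $0$ and determinant $1$ on $E[p]$, so it acts with order $4$. By (L1) this cannot happen at a prime of potentially multiplicative reduction.

(c) After a twist, $E$ has good reduction at $p$. Ordinary reduction contradicts (L4) and \eqref{ratio}. So the image of $I_p$ is cyclic of order $p^2-1$. An element outside $C$ has scalar square, hence order at most $2(p-1)$. A generator of the image must therefore lie in $C$.

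(d) The lift has image outside $C$, so $p\mid a$. But $|a|\le6<p$.
\end{proof}

\section{Triple covers of fiber products of modular curves}\label{covers}

We now show that certain cubic extensions cannot lie in the division fields of $E$.

\begin{lemma}\label{cubic}
Let $\ell\in\{2,5\}$, and let $k$ be $\Q$ or a quadratic field. Assume that the class number of $k$ is prime to $3$ and that the primes of $k$ above $\ell$ have residue field $\F_\ell$. If $p=7$, assume also that $k=\Q(\sqrt d)$ with $d\in\{-1,-2,2,5\}$. Then $\Q(E[\ell])$ has no subfield $M\supset k$ with $[M:k]=3$ that is Galois over $\Q$ with group $\Z/3\Z$ or $S_3$.
\end{lemma}

\begin{proof}
Suppose that $M$ exists. Let $q\ne\ell$ be a prime with $(q,p)\ne(7,7)$. The image of $I_q$ in $G_E(\ell)$ has order prime to $3$, by (L1) and Lemma \ref{no3}. So $M/k$ is unramified above $q$. It is also unramified above $\ell$: a tamely ramified cyclic cubic extension requires a primitive cube root of unity in the residue field, and $\F_2$ and $\F_5$ have none. As the class number of $k$ is prime to $3$, we conclude that $p=7$ and that $M/k$ is ramified above $7$ and nowhere else. In this case $k\ne\Q$, so $\Gal(M/\Q)\simeq S_3$.

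If $d\in\{-1,-2,5\}$, then $7$ is inert in $k$. The decomposition group at $7$ is then $S_3$, with tame inertia subgroup $\langle\tau\rangle$ of order $3$. But Frobenius conjugates $\tau$ to $\tau^7=\tau$, so the decomposition group is abelian. This is a contradiction.

If $d=2$, identify $\Z[\sqrt2]/(7)$ with $\F_7\times\F_7$ by $\sqrt2\mapsto(3,4)$. By class field theory, $M/k$ gives a character $\xi$ of order $3$ of $\F_7^\times\times\F_7^\times$ that is trivial on the units of $k$. Because $\Gal(M/\Q)\simeq S_3$, interchanging the two factors inverts $\xi$. Hence $\xi(x,y)=\kappa(x/y)$ for a character $\kappa$ of $\F_7^\times$ of order $3$. The unit $1+\sqrt2$ maps to $(4,5)$, and $4/5=5$ is not a cube in $\F_7$. This is again a contradiction.
\end{proof}

\begin{proposition}\label{five}
If $G_E(5)\subseteq\lab{5S4}$, then $G_E(5)\subseteq\lab{5Ns}$.
\end{proposition}

\begin{proof}
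The image of \lab{5S4} in $\PGL_2(\F_5)$ is $S_4$, and it meets $\PSL_2(\F_5)$ in $A_4$. So the sign character of $S_4$ is the determinant modulo squares, and it cuts out $\Q(\sqrt5)$. Consider the composite $\Gal(\Qbar/\Q)\to S_4\to S_3$. By Lemma \ref{cubic} with $\ell=5$ and $k=\Q(\sqrt5)$, it is not surjective. Its image contains a transposition, so it has order $2$.

The projective image of $\rho_{E,5}$ is therefore a $2$-group. The group \lab{5Ns} contains the scalars, and its image in $\PGL_2(\F_5)$ has order $8$, so that image is a Sylow $2$-subgroup. The claim follows.
\end{proof}

\begin{proposition}\label{two}
Suppose that $\Delta_E$ is $\pm1$ or $\pm2$ times a square, or that $p>7$ and condition {\rm(ii)} of Theorem \ref{uniform} holds. Then $E$ has a rational point of order $2$.
\end{proposition}

\begin{proof}
Suppose not. Then $M=\Q(E[2])$ is a cubic extension of $k=\Q(\sqrt{\Delta_E})$, with group $\Z/3\Z$ or $S_3$ over $\Q$. The fields $\Q$, $\Q(\sqrt{-1})$ and $\Q(\sqrt{\pm2})$ all satisfy condition (ii). So Lemma \ref{cubic} with $\ell=2$ gives a contradiction, unless $p=7$ and $k=\Q$.

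In that case the first paragraph of the proof of Lemma \ref{cubic} shows that $M$ is a cyclic cubic field unramified outside $7$. Hence $M=\Q(\zeta_7)^+$.

An element of order $4$ in $\SL_2(\Z_2)$ has trace $0$, whereas an element congruent to $I$ modulo $2$ has trace $\equiv2\pmod4$. So an element of order $4$ reduces to one of order $2$ modulo $2$. Since $G_E(2)$ has order $3$, Lemma \ref{fieldK}(b) shows that $K$ is unramified outside $\{2,7\}$. By Table \ref{inert}, some $q\in\{3,5,11\}$ is inert in $K$.

As $q\not\equiv\pm1\pmod7$, Theorem \ref{input}(b) and Lemma \ref{fieldK}(d) show that a lift of Frobenius at $q$ has trace $a=0$. The same congruence shows that $q$ is inert in $M$. So the lift has order $3$ on $E[2]$, and $a$ is odd. This is a contradiction.
\end{proof}

\begin{remark}\label{limit}
In geometric terms, the maps of modular curves $\lab{[5Ns,pNn]}\to\lab{[5S4,pNn]}$ and $[\lab{2B}\cap\lab{8X5},\lab{pNn}]\to\lab{[8X5,pNn]}$ have degree $3$ and can ramify only above elliptic points of order $3$. For $p\equiv1\pmod3$ there are no such points, so the covers are \'etale, and Lemma \ref{cubic} is a Chevalley--Weil argument. For $p\equiv2\pmod3$ the covers do ramify. The field $M$ can then ramify at primes that depend on $E$, and the method fails.
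\end{remark}

\section{Proof of Theorem \ref{main}, Theorem \ref{uniform}, Theorem \ref{types} and the corollaries}\label{proofs}

We first rule out isogenies.

\begin{proposition}\label{thirteen}
If $p=7$, then $E$ has no rational $13$-isogeny.
\end{proposition}

\begin{proof}
Suppose it has one, and let $\lambda\colon\Gal(\Qbar/\Q)\to\F_{13}^\times$ give the action on its kernel. Put
\[
\mu=(\lambda^2\chi_{13}^{-1})^4 .
\]
This is the fourth power of the ratio of the two diagonal characters of $\rho_{E,13}$, and $\mu^3=1$. By (L1) and Lemma \ref{no3}, $\mu$ is unramified outside $\{7,13\}$. So it is a Dirichlet character modulo $91$.

The primes $2$ and $3$ have potentially good reduction by Theorem \ref{input}(b). At each of them choose a lift of Frobenius, with trace $a$ as in (L3). Then $a^2-4q$ is a square modulo $13$.
\begin{itemize}
\item For $q=2$ we have $a^2-8\in\{-8,-7,-4\}$, and only $-4$ is a square modulo $13$. So $a=\pm2$, the ratio of the eigenvalues has order $4$, and $\mu(2)=1$.
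\item For $q=3$ we have $a^2-12\in\{-12,-11,-8,-3\}$, and only $-12$ and $-3$ are squares modulo $13$. If $a=\pm3$, then on $E[7]$ the lift has non-zero trace and discriminant $-3\equiv2^2$, which contradicts \eqref{ratio}. So $a=0$, the ratio is $-1$, and $\mu(3)=1$.
\end{itemize}
With respect to the primitive roots $3$ modulo $7$ and $2$ modulo $13$, the integers $2$ and $3$ have indices $(2,1)$ and $(1,4)$. These vectors are independent modulo $3$. Hence $2$ and $3$ generate $(\Z/91\Z)^\times$ modulo cubes, and $\mu$ is trivial.

On the other hand, Lemma \ref{no3} shows that $E$ is semistable over an extension $L$ of $\Q_{13}^{\rm ur}$ of degree prime to $3$. Suppose the reduction is supersingular. Then $j_E\equiv5\not\equiv0,1728\pmod{13}$, so a quadratic twist of $E$ has good supersingular reduction over $\Q_{13}$. By (L4), $E[13]$ would be irreducible, which it is not. So the reduction is ordinary or multiplicative. By (L4) again, $\mu=\chi_{13}^{\pm4}$ on $\Gal(\overline L/L)$, and this character has order $3$. This is a contradiction.
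\end{proof}

\begin{proposition}\label{isog}
$E$ has no rational $r$-isogeny with $r\in\{2,3,5,7,13\}$ and $r\ne p$.
\end{proposition}

\begin{proof}
Suppose it has one. The pairs $(r,p)=(5,7)$ and $(13,7)$ are excluded by Theorem \ref{input}(e) and Proposition \ref{thirteen}. In all other cases $j_E\in\Z$, by Theorem \ref{input}(a) and (c). By Lemma \ref{no3}, $3$ divides $\val_q(j_E)$ for every $q\ne7$.

The integral values of $j$ on $X_0(r)(\Q)$ are listed in \cite[\S2]{Lemos1}. For $r\in\{3,7,13\}$, no non-CM value satisfies this divisibility. For $r\in\{2,5\}$, the non-CM values that satisfy it are the eight in Table \ref{cubes}. They form four pairs of $r$-isogenous curves, so we may assume that
\[
j_E\in\{17^3,\ -2^6,\ 2^6,\ 2^{12}\},
\]
with $p>7$ in the last two cases.

Let $\Sigma$ be the set attached to $j_E$ in Table \ref{cubes}. We claim that $\#\Phi_q\le2$ for $q\notin\Sigma$. If $q\ge5$, then $3\mid\val_q(j_E)$ and $2\mid\val_q(j_E-1728)$. Since $j_E=c_4^3/\Delta_E$ and $j_E-1728=c_6^2/\Delta_E$, we get $6\mid\val_q(\Delta_E)$, and (L2) applies. If $q\le 3$, then $j_E$ is a $q$-adic unit, so the reduction has no automorphisms other than $\pm1$. This proves the claim.

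By Lemma \ref{fieldK}, $K$ is an imaginary quadratic field unramified outside $\Sigma$. For $\Sigma=\{5,13\}$ there is no such field. For $\Sigma=\{2,s\}$ we have $K=\Q(\sqrt{-m})$ with $m\in\{1,2,s,2s\}$. Table \ref{inert} gives a prime $q\le 11$ that is inert in $K$. It differs from $p$, because $q=7$ occurs only for $j_E=2^{12}$. By Lemma \ref{fieldK}(d), $j_E$ is supersingular modulo $q$.

The supersingular invariants are $0$ for $q=3$ and $q=5$, $6$ for $q=7$, and $0$ and $1$ for $q=11$. The last column of Table \ref{cubes} shows that $j_E$ is not among them, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}]
(A) The Borel groups are excluded by Proposition \ref{isog}, and \lab{7Ns} by Theorem \ref{input}(d). The groups \lab{2Cn}, \lab{4X3}, \lab{8X4} and \lab{8X5} are excluded by Propositions \ref{two} and \ref{isog}. The group \lab{5S4} is excluded by Proposition \ref{five} and Theorem \ref{input}(d).

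(B) Put $G=G_E(9)$. We first check that it is enough to find a non-scalar $g\in G$ with $g\equiv I\pmod3$. The space $W=\{X\in M_2(\F_3): I+3X\in G\}$ is stable under conjugation by $\GL_2(\F_3)$. We have $M_2(\F_3)=\F_3I\oplus\mathfrak{sl}_2(\F_3)$, and the second summand is irreducible of dimension $3$. So if $g$ exists, then $W\supseteq\mathfrak{sl}_2(\F_3)$. The commutator subgroup of $G$ lies in $\SL_2(\Z/9\Z)$ and maps onto $\SL_2(\F_3)$. Hence $G\supseteq\SL_2(\Z/9\Z)$. The determinant is surjective, so $G=\GL_2(\Z/9\Z)$.

Since $\rho_{E,3}$ is surjective, $\Delta_E$ is not a cube \cite[\S5.3]{Serre72}. Choose $q$ with $3\nmid\val_q(\Delta_E)$.

If $E$ has potentially multiplicative reduction at $q$, then $q\ne3$ by Theorem \ref{input}(b), and $3\nmid\val_q(j_E)$. By (L1), $G$ contains $\pm\smallmat1t01$ with $3\nmid t$. We take $g$ to be its sixth power.

Otherwise Lemma \ref{no3} gives $q=p=7$, and $\Phi_7$ contains an element $\omega$ of order $3$. It has determinant $1$, so $\omega^2+\omega+1=0$, and $T_3$ is free of rank one over $\Z_3[\omega]$. A lift of Frobenius at $7$ conjugates $\omega$ to $\omega^7=\omega$, so it acts as some $\pi\in\Z_3[\omega]^\times$. The six units of $\Z_3[\omega]/(3)$ are the classes of $\pm\omega^i$. After changing the lift we may therefore assume that $\pi\equiv\pm1\pmod3$. If $\pi$ were scalar modulo $9$, its discriminant $a^2-28$ would be divisible by $81$. This is impossible, since $|a|\le5$. So $\pi$ is not scalar modulo $9$, and we take $g=\pi^2$.
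\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell\ne p$ be adically exceptional, and apply Theorem \ref{known}. Cases (ii), (iii) and (iv) are excluded by Theorem \ref{types}. Case (v) is excluded because $p$ would be a second odd exceptional prime. In case (i), Theorem \ref{types}(A) shows that $E$ has no rational point of order $2$ and that $\Delta_E$ is not $\pm1$ or $\pm2$ times a square. Hence $\rho_{E,2}$ is surjective and $G_E(4)\subseteq\lab{4X7}$. Only case (vi) remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that $p>37$ is exceptional and that $p\equiv1\pmod3$. By Theorem \ref{known}, $p$ is non-split. Condition (i) then contradicts Theorem \ref{types}(A), and condition (ii) contradicts Propositions \ref{two} and \ref{isog}.
\end{proof}

Corollary \ref{curves} is a special case of Theorem \ref{types}(A). Corollary \ref{seven} follows from Theorem \ref{main} with $p=7$, together with Theorem \ref{input}(a).

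\section*{Appendix: Tables}

\begin{itemize}
\item Table \ref{cubes} lists the non-CM integral invariants used in Proposition \ref{isog}. The $j$-maps are $(t+16)^3/t$ on $X_0(2)$ and $(t^2+10t+5)^3/t$ on $X_0(5)$. The $r$-isogenous curve has parameter $2^{12}/t$ and $5^3/t$ respectively, and its invariant is called $j'$.
\item Table \ref{inert} gives a prime $q$ that is inert in $\Q(\sqrt{-m})$.
\end{itemize}

\begin{table}[h]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$r$ & $t$ & $j$ & $j'$ & $j-1728$ & $\Sigma$ & residues of $j$\\
\hline
$2$ & $1$ & $17^3$ & $257^3$ & $5\cdot7^2\cdot13$ & $\{5,13\}$ & not needed\\
$2$ & $-8$ & $-2^6$ & $2^3\cdot31^3$ & $-2^8\cdot7$ & $\{2,7\}$ & $2,1,2$ mod $3,5,11$\\
$5$ & $-1$ & $2^6$ & $-2^6\cdot719^3$ & $-2^7\cdot13$ & $\{2,13\}$ & $1,4,9$ mod $3,5,11$\\
$5$ & $1$ & $2^{12}$ & $2^{12}\cdot211^3$ & $2^6\cdot37$ & $\{2,37\}$ & $1,1,1$ mod $3,5,7$\\
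\hline
\end{tabular}
\medskip
\caption{Non-CM integral cubes on $X_0(2)$ and $X_0(5)$}\label{cubes}
\end{table}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$m$ & $1$ & $2$ & $7$ & $14$ & $13$ & $26$ & $37$ & $74$\\
\hline
$q$ & $3$ & $5$ & $3$ & $11$ & $3$ & $11$ & $3$ & $7$\\
\hline
\end{tabular}
\medskip
\caption{Small inert primes}\label{inert}
\end{table}

\begin{thebibliography}{99}

\bibitem{BDMTV1} J.~S. Balakrishnan, N. Dogra, J.~S. M\"uller, J. Tuitman and J. Vonk, {\it Explicit Chabauty--Kim for the split Cartan modular curve of level 13}, Ann. of Math. 189 (2019).

\bibitem{BDMTV2} J.~S. Balakrishnan, N. Dogra, J.~S. M\"uller, J. Tuitman and J. Vonk, {\it Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. 159 (2023).

\bibitem{BPR} Y. Bilu, P. Parent and M. Rebolledo, {\it Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier 63 (2013).

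\bibitem{DGJ} H.~B. Daniels and E. Gonz\'alez-Jim\'enez, {\it Serre's constant of elliptic curves over the rationals}, Exp. Math. 31 (2022). Numbering follows the arXiv version.

\bibitem{DR} H.~B. Daniels and J. Rouse, {\it Near coincidences and nilpotent division fields}, arXiv:2409.00881.

\bibitem{DM} H. Darmon and L. Merel, {\it Winding quotients and some variants of Fermat's Last Theorem}, J. Reine Angew. Math. 490 (1997).

\bibitem{DNS} M. Derickx, F. Najman and S. Siksek, {\it Elliptic curves over totally real cubic fields are modular}, Algebra Number Theory 14 (2020).

\bibitem{Dok} T. Dokchitser and V. Dokchitser, {\it Surjectivity of mod $2^n$ representations of elliptic curves}, Math. Z. 272 (2012).

\bibitem{Kenku} M.~A. Kenku, {\it A note on the integral points of a modular curve of level 7}, Mathematika 32 (1985).

\bibitem{Lemos1} P. Lemos, {\it Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1702.01985.

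\bibitem{Lemos2} P. Lemos, {\it Some cases of Serre's uniformity problem}, Math. Z. 292 (2019); arXiv:1808.03110.

\bibitem{MR} J. Mayle and J. Rouse, {\it Rational points on modular curves via maps to elliptic curves with rank zero}, arXiv:2601.17202.

\bibitem{Mazur} B. Mazur, {\it Rational isogenies of prime degree}, Invent. Math. 44 (1978).

\bibitem{NH} J. Nakagawa and K. Horie, {\it Elliptic curves with no rational points}, Proc. Amer. Math. Soc. 104 (1988).

\bibitem{RZB} J. Rouse and D. Zureick-Brown, {\it Elliptic curves over $\Q$ and 2-adic images of Galois}, Res. Number Theory 1 (2015).

\bibitem{Serre68} J.-P. Serre, {\it Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Serre72} J.-P. Serre, {\it Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972).

\bibitem{Serre81} J.-P. Serre, {\it Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981).

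\bibitem{SerreMW} J.-P. Serre, {\it Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{ST} J.-P. Serre and J. Tate, {\it Good reduction of abelian varieties}, Ann. of Math. 88 (1968).

\bibitem{Turcas} G.~C. Turcas, {\it On Serre's uniformity question and the Bombieri--Lang conjecture}, arXiv:2612.13015.

\bibitem{Zywina} D. Zywina, {\it On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.

\end{thebibliography}

\end{document}
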